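\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Birkhoff spectra for one-dimensional maps without Pesin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37C45; Secondary 37D25, 37E05}

\begin{abstract}
We give a short proof of Chung's formula for the Hausdorff dimension
of the level sets of Birkhoff averages of a topologically mixing
interval map with a suitable return time function.
It uses only the ergodic theorem and the basic properties of entropy.
In particular, neither Katok's horseshoe theorem nor the variational
principle is needed. The proof works for $C^1$ maps, and it also gives
the dimension of the ergodic basins of invariant measures.
\end{abstract}

\pagestyle{plain}

\maketitle

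\section{Introduction}

A basic problem of multifractal analysis is to find the Hausdorff
dimension of the set on which the time average of a function takes a
prescribed value; see \cite{P} for background.
For conformal repellers the answer is a supremum of ratios of entropy to
Lyapunov exponent \cite{BS, FLW}. There are similar results for parabolic
maps \cite{JJOP} and for piecewise monotone maps \cite{JR}.
Chung \cite{C} proved such a formula for a class of $C^2$ interval maps
which may have critical points, and Chung and Takahasi \cite{CT} proved
one for Benedicks--Carleson quadratic maps.
Recently Arima \cite{A} has treated topologically exact maps with
H\"older derivative and non-flat critical points.
The lower estimates in \cite{C} and \cite{A} both start from Katok's
approximation of hyperbolic measures by horseshoes \cite{K, KM},
a result of Pesin theory.
The purpose of this paper is to prove Chung's theorem by elementary means.

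Let $I$ be a compact interval and $f:I\to I$ a $C^1$ map.
As in \cite{C}, we call $f$ {\it topologically mixing} if every
nondegenerate interval $L\subset I$ satisfies $f^k(L)=I$ for all large $k$.
We write $|A|$ for the Lebesgue measure of a set $A$, and $\|\cdot\|$
for the supremum norm on $I$.
For $\varphi\in C(I)$ and $\alpha\in\mathbb{R}$ put
$$S_n\varphi:=\sum_{j=0}^{n-1}\varphi\circ f^j,\qquad
B_\varphi(\alpha):=\Big\{x\in I:
\lim_{n\to\infty}\frac1nS_n\varphi(x)=\alpha\Big\}.$$
Let $\mathcal{H}_f$ be the set of ergodic invariant Borel probability
measures $\nu$ with $\lambda_\nu(f):=\int\log|f'|\,d\nu>0$.
For $\nu\in\mathcal{H}_f$ put
$$D(\nu):=h_\nu(f)/\lambda_\nu(f),$$
where $h_\nu(f)$ is the metric entropy.

The following lemma takes the place of Katok's theorem.

\begin{lem}\label{key}
Let $f$ be a topologically mixing $C^1$ map, $\varphi\in C(I)$ and
$\nu\in\mathcal{H}_f$. Suppose that $0<s<D(\nu)$ and
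$|\int\varphi\,d\nu-\alpha|<\varepsilon$.
Then there are integers $k\ge1$, $N\ge2$ and a family $\mathcal{K}$ of $N$
pairwise disjoint compact intervals such that, for all
$K\in\mathcal{K}$ and $x\in K$,
$$f^k(K)=I,\qquad |(f^k)'(x)|^s\le \frac N2,\qquad
\Big|\frac1kS_k\varphi(x)-\alpha\Big|<\varepsilon .$$
\end{lem}

The derivative is bounded only from above, so $f^k$ may fold $K$ and have
critical points in it. We therefore have no inverse branches to construct
and no distortion to control. We shall see that this weak statement is
enough for the lower estimate of the dimension.

We now recall the assumptions of \cite{C}.
A {\it return time function} on a nondegenerate compact interval
$J\subset I$ is a function $R:J\to\mathbb{N}\cup\{\infty\}$ with
$f^{R(x)}(x)\in J$ whenever $R(x)<\infty$.
Starting from $J(\emptyset):=J$, define for positive integers
$k_1,\ldots,k_l$
$$J(k_1,\ldots,k_l):=\{x\in J(k_1,\ldots,k_{l-1}):
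R(f^{k_1+\cdots+k_{l-1}}(x))=k_l\}.$$
Define $J^+(k_1,\ldots,k_l)$ by the same formula with $\ge k_l$ in place
of $=k_l$. Let $\mathcal{D}_n$, respectively $\mathcal{A}_n$, consist of
the connected components of each of the sets $J(k_1,\ldots,k_l)$,
respectively $J^+(k_1,\ldots,k_l)$, with $l\ge 1$ and $k_1+\cdots+k_l=n$.
The assumptions are that there exist constants $\lambda>1$, $C\ge1$,
$\gamma_0\in(0,1]$, an integer $l_0\ge1$ and a sequence $\delta_i\to0$
such that for all $n\ge1$:
\begin{enumerate}[(H1)]
\item if $V$ is a component of $\{R=n\}$, then $f^n(V)=J$ and
$|(f^n)'|\ge\lambda$ on $V$;
\item if $A\in\mathcal{A}_n$ and $0\le i<n$, then
$|f^i(A)|\le\delta_{n-i}$;
\item if $B\in\mathcal{D}_n$ and $y,z\in B$, then
$|(f^n)'(y)|\le C|(f^n)'(z)|$;
\item if $U$ is a component of $\{R>n\}$, then
$|U\cap\{R\le n+l_0\}|\ge\gamma_0|U|$.
\end{enumerate}
We use the conventions $\sup^+E:=\sup(E\cup\{0\})$ and
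$\dim_H\emptyset=0$.

\begin{thm}[Chung's dimension formula]\label{main}
Let $f:I\to I$ be a topologically mixing $C^1$ map with a return time
function satisfying {\rm (H1)--(H4)}.
Then for all $\varphi\in C(I)$ and $\alpha\in\mathbb{R}$,
$$\dim_H B_\varphi(\alpha)=\lim_{\varepsilon\to0+}
\sup{}^+\Big\{D(\nu):\nu\in\mathcal{H}_f,\
\Big|\int\varphi\,d\nu-\alpha\Big|<\varepsilon\Big\}.$$
\end{thm}

\noindent{\bf Remark.}
This contains \cite[Theorem 3]{C}, where $f$ is $C^2$ and (H3) includes a
second distortion inequality.

\vspace{0.2cm}

The same argument gives the formula of \cite[Theorem 4]{C} for the
{\it ergodic basin}
$B(\mu):=\bigcap_{\varphi\in C(I)}B_\varphi(\int\varphi\,d\mu)$.

\begin{thm}[ergodic basins]\label{basin}
For $f$ as in Theorem \ref{main} and any invariant Borel probability
measure $\mu$,
$$\dim_H B(\mu)=\inf_{\mathcal{U}}
\sup{}^+\{D(\nu):\nu\in\mathcal{H}_f\cap\mathcal{U}\},$$
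where $\mathcal{U}$ ranges over the weak* neighborhoods of $\mu$.
\end{thm}

Besides Birkhoff's ergodic theorem we use only the following textbook
properties of entropy \cite[Chapters 4 and 8]{W}.
For a finite Borel partition $\xi$ and
$\xi_n:=\bigvee_{j=0}^{n-1}f^{-j}\xi$ one has
$h_\nu(f,\xi)=\inf_nH_\nu(\xi_n)/n$, and $h_\nu(f,\xi)\to h_\nu(f)$ as the
diameter of $\xi$ tends to $0$. Entropy is affine in the measure, does not
increase under factor maps, satisfies $h_\nu(f^k)=kh_\nu(f)$, and equals
$-\sum p_i\log p_i$ for the Bernoulli shift with weights $p_i$.

Several ideas are borrowed.
The counting in the proof of Lemma \ref{key} comes from the proof of
Katok's entropy formula \cite[Theorem 1.1]{K}.
Mixing is used as in the proof of Blokh's specification theorem
\cite{Bl, Bu}, and $\log|f'|$ is regularized as in the usual proof that
$\lambda_\nu(f)$ is upper semicontinuous.
Takens and Verbitskiy \cite{TV} combined such counting with specification
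to study entropy spectra, and it is remarked in \cite{CT} that small
derivatives do no harm to lower estimates of dimension.
For the upper estimate we keep the cover used in \cite{C}, but replace the
pressure argument there by an explicit Bernoulli measure, as in
\cite{JJOP}.
Our contribution is the direct proof of Lemma \ref{key} and the short
passage from it to the lower estimate. That passage is a Moran-type
construction in which an analogue of the Cantor function replaces the
nested intervals, rapidly growing time scales and mass distribution of
\cite{C}.

\section{Proof of Lemma \ref{key}}

We first fix the constants. Since $s\lambda_\nu(f)<h_\nu(f)$, monotone
convergence gives $\eta>0$ such that the continuous function
$\psi:=s\log(|f'|+\eta)$ satisfies $0<b:=\int\psi\,d\nu<h_\nu(f)$.
Choose a partition $\xi$ of $I$ into finitely many intervals of equal
length, and $\gamma>0$, with
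$$h_\nu(f,\xi)>b+4\gamma,\qquad
\Big|\int\varphi\,d\nu-\alpha\Big|+2\gamma<\varepsilon .$$
The measure $\nu$ has no atoms, because it is ergodic and has positive
entropy. So we can take $\rho>0$ so small that:
\begin{itemize}
\item the elements of $\xi$ are longer than $4\rho$;
\item the closed $2\rho$-neighborhood $W$ of their endpoints has
$\nu(W)<\gamma$;
\item $\varphi$ and $\psi$ vary by at most $\gamma$ on intervals of
length $\rho$.
\end{itemize}
Every interval $L\subset I$ of length $\rho$ contains one of finitely many
fixed nondegenerate intervals. By mixing there is thus one integer $r$ with
$f^r(L)=I$ for all such $L$.

For large $n$ put $k:=n+r$, and let $G_n$ be the set of $x\in I$ with
$$\Big|S_n\varphi(x)-n\int\varphi\,d\nu\Big|<\gamma n,\qquad
S_n\psi(x)<(b+\gamma)n,\qquad S_n1_W(x)<\gamma n .$$
The ergodic theorem gives $\nu(G_n)\to1$.
For each $x\in G_n$, enlarge a compact interval $K(x)$ continuously from
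$\{x\}$ towards $I$ until
$$\max_{0\le j<n}|f^j(K(x))|=\rho .$$
One of these $n$ images has length $\rho$, so $f^k(K(x))=I$.
In particular $|K(x)|\ge|I|/\|(f^k)'\|$. Hence these intervals have a
finite maximal pairwise disjoint subfamily
$\mathcal{K}=\{K(x_1),\ldots,K(x_N)\}$.

We bound $N$ from below. If $y\in G_n$, then $K(y)$ meets some $K(x_a)$,
and so $|f^j(y)-f^j(x_a)|\le2\rho$ for $0\le j<n$.
Given $a$, this determines the element of $\xi$ containing $f^j(y)$ when
$f^j(x_a)\notin W$, and leaves at most two possibilities when
$f^j(x_a)\in W$. Thus $G_n$ meets at most $N2^{\gamma n}$ elements of
$\xi_n$. Conditioning on the partition $\{G_n,I\setminus G_n\}$, we get
$$(b+4\gamma)n\le H_\nu(\xi_n)\le
\log2+\log(N2^{\gamma n})+\nu(I\setminus G_n)\,n\log\sharp\xi .$$
Therefore $\log N\ge(b+3\gamma)n-o(n)$.

On the other hand, the choice of $\rho$ and the definition of $G_n$ show
that on each $K(x_a)$
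$$|(f^k)'|^s\le e^{S_k\psi}\le e^{(b+2\gamma)n+r\|\psi\|},\qquad
\Big|S_k\varphi-k\int\varphi\,d\nu\Big|\le2\gamma n+2r\|\varphi\| .$$
Since $r$ does not depend on $n$, the family $\mathcal{K}$ has all the
required properties when $n$ is large. \qed

\section{Proofs of Theorems}

Let $f$ be a topologically mixing $C^1$ map. Fix $\varphi\in C(I)$ and
$\alpha\in\mathbb{R}$, and put
$$d(\varepsilon):=\sup{}^+\Big\{D(\nu):\nu\in\mathcal{H}_f,\
\Big|\int\varphi\,d\nu-\alpha\Big|<\varepsilon\Big\}.$$
This is a nondecreasing function of $\varepsilon>0$.
Theorem \ref{main} is the combination of the next two propositions, which
are proved in Sections 4 and 5.

\begin{prop}\label{upper}
If $f$ has a return time function satisfying {\rm (H1)--(H4)}, then
$\dim_HB_\varphi(\alpha)\le d(\varepsilon)$ for every $\varepsilon>0$.
\end{prop}

\begin{prop}\label{lower}
If $0<s<d(\varepsilon)$ for every $\varepsilon>0$, then
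$\dim_HB_\varphi(\alpha)\ge s$.
\end{prop}

For Theorem \ref{basin}, take a dense sequence $(\varphi_j)_{j\ge1}$ in
the unit ball of $C(I)$, and put
$\varphi:=(2^{-j}\varphi_j)_{j\ge1}:I\to\ell^2$ and
$\alpha:=\int\varphi\,d\mu$.
This function is uniformly continuous, and the ergodic theorem holds for it
in each coordinate, hence in norm. The proofs of Lemma \ref{key} and of the
two propositions use nothing else about $\varphi$, so they apply unchanged
with the norm of $\ell^2$ in place of the absolute value.
Now $B_\varphi(\alpha)=B(\mu)$, and the sets
$\{\nu:|\int\varphi\,d\nu-\alpha|<\varepsilon\}$ form a base of
neighborhoods of $\mu$. Theorem \ref{basin} follows.

\section{Proof of Proposition \ref{upper}}

By (H1), $f^n$ maps each component of $\{R=n\}$ diffeomorphically onto
$J$. These components are therefore compact, and they are finite in number
because their lengths are at least $|J|/\|(f^n)'\|$.
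Pulling back repeatedly, we see that $\mathcal{D}_n$ is a finite family of
compact intervals, each mapped diffeomorphically onto $J$ by $f^n$ with
$|(f^n)'|\ge\lambda$.
Every point of $J$ lies in exactly one set $J^+(k_1,\ldots,k_l)$ with
$k_1+\cdots+k_l=n$, namely the one given by its returns before time $n$.
So $\mathcal{A}_n$ is a finite partition of $J$, and the members of
$\mathcal{D}_n$ are pairwise disjoint.

We may assume $d(\varepsilon)<1$. Fix $s$ with $d(\varepsilon)<s<1$, and
put
$$\mathcal{G}_k:=\{B\in\mathcal{D}_k:
|S_k\varphi-k\alpha|<k\varepsilon\text{ on }B\}.$$

\begin{lem}\label{bern}
For every $k\ge1$ we have $\sum_{B\in\mathcal{G}_k}|B|^s\le(C|J|)^s$.
\end{lem}

\begin{proof}
Call the sum $Z$, and assume $\mathcal{G}_k\ne\emptyset$.
On the set of points whose $f^k$-orbits stay in $\bigcup\mathcal{G}_k$,
the map $f^k$ is conjugate to the full shift over $\mathcal{G}_k$.
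Let $\mu$ be the Bernoulli measure on this set with weights
$p_B:=|B|^s/Z$, and let $\nu:=\frac1k\sum_{i=0}^{k-1}f^i_*\mu$.
Then $\nu$ is $f$-invariant, and it is ergodic because it agrees with
$\mu$ on $f$-invariant sets. Moreover
$$k\lambda_\nu(f)=\int\log|(f^k)'|\,d\mu>0,\qquad
k\int\varphi\,d\nu=\int S_k\varphi\,d\mu .$$
Thus $\nu\in\mathcal{H}_f$ and $|\int\varphi\,d\nu-\alpha|<\varepsilon$,
so that $D(\nu)\le s$.

The systems $(f^k,\mu)$ and $(f^k,f^i_*\mu)$ are factors of each other
through $f^i$ and $f^{k-i}$. Hence
$kh_\nu(f)=h_\nu(f^k)=h_\mu(f^k)=-\sum_Bp_B\log p_B$.
By (H3), $|(f^k)'|\le C|J|/|B|$ on $B$. Therefore
$$\sum_Bp_B\log\frac{Z}{|B|^s}=kh_\nu(f)\le sk\lambda_\nu(f)
\le\sum_Bp_B\log\frac{(C|J|)^s}{|B|^s},$$
which gives $Z\le(C|J|)^s$.
\end{proof}

Next we show that every $A\in\mathcal{A}_n$ satisfies
\begin{equation}\label{fill}
|A|\le\frac C{\gamma_0}\sum_{k=n}^{n+l_0}\
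\sum_{B\in\mathcal{D}_k,\,B\subset A}|B| .
\end{equation}
Let $A$ be a component of $J^+(k_1,\ldots,k_{l-1},q)$.
Then $f^{n-q}$ maps $A$ diffeomorphically onto a component $U$ of
$\{R\ge q\}$, with distortion at most $C$.
We have $|U\cap\{R\le q+l_0\}|\ge\gamma_0|U|$. For $q\ge2$ this follows
directly from (H4), and for $q=1$ it follows by summing (H4) over the
components of $\{R>1\}$ and adding the set $\{R=1\}$.
The set $U\cap\{R\le q+l_0\}$ is a union of components of the sets
$\{R=j\}$ with $q\le j\le q+l_0$. These pull back to members of
$\mathcal{D}_{n-q+j}$ inside $A$, which proves \eqref{fill}.

For $M\ge1$ let
$$E_M:=\{x\in J:|S_n\varphi(x)-n\alpha|\le n\varepsilon/2
\text{ for all }n\ge M\},$$
and let $\omega$ be the modulus of continuity of $\varphi$.
Suppose that $n\ge M$, that $A\in\mathcal{A}_n$ meets $E_M$, and that
$n\le k\le n+l_0$. By (H2), on $A$ we have
$$|S_k\varphi-k\alpha|\le\frac{n\varepsilon}2
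+\sum_{i=1}^n\omega(\delta_i)+l_0\|\varphi-\alpha\|
=\frac{n\varepsilon}2+o(n).$$
So for large $n$ and all such $A$, every $B\in\mathcal{D}_k$ occurring in
\eqref{fill} belongs to $\mathcal{G}_k$.
Since $t\mapsto t^s$ is subadditive, \eqref{fill} and Lemma \ref{bern} give
$$\sum_{A\in\mathcal{A}_n,\,A\cap E_M\ne\emptyset}|A|^s
\le\Big(\frac C{\gamma_0}\Big)^s\sum_{k=n}^{n+l_0}
\sum_{B\in\mathcal{G}_k}|B|^s
\le(l_0+1)\Big(\frac{C^2|J|}{\gamma_0}\Big)^s .$$
These intervals $A$ cover $E_M$ and have lengths at most $\delta_n\to0$.
Hence $\dim_HE_M\le s$.

Finally, take $r$ with $f^r(J)=I$. Then
$B_\varphi(\alpha)\subset\bigcup_Mf^r(E_M)$, and $f^r$ is Lipschitz, so
$\dim_HB_\varphi(\alpha)\le s$. Letting $s$ decrease to $d(\varepsilon)$
proves the proposition. \qed

\section{Proof of Proposition \ref{lower}}

We construct an $s$-H\"older map from a subset of $B_\varphi(\alpha)$ onto
$[0,1]$.

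For each integer $p\ge1$ we have $s<d(1/p)$, so Lemma \ref{key} applies
with $\varepsilon=1/p$ and gives a family of intervals.
Put $c_p:=k+1/g$, where $k$ is the number of iterates for this family and
$g>0$ is the least distance between two of its intervals.
We run through these families slowly. For $i\ge1$ let $p(i)$ be the largest
$p\le i$ with $c_p\le c_1\sqrt i$. Let $\mathcal{K}_i$ be the $p(i)$-th
family, and let $k_i$, $N_i$, $g_i$ be the corresponding numbers. Then
\begin{equation}\label{slow}
p(i)\to\infty,\qquad k_i+1/g_i\le c_1\sqrt i .
\end{equation}
Put $n_0:=0$, $n_i:=k_1+\cdots+k_i$ and
$$\varGamma:=\Big\{x\in I:f^{n_{i-1}}(x)\in\bigcup\mathcal{K}_i
\text{ for all }i\ge1\Big\}.$$
If $x\in\varGamma$ and $n_i\le n<n_{i+1}$, then $i\le n$, and \eqref{slow}
gives
$$|S_n\varphi(x)-n\alpha|\le\sum_{j=1}^i\frac{k_j}{p(j)}
+k_{i+1}\|\varphi-\alpha\|=o(n).$$
Hence $\varGamma\subset B_\varphi(\alpha)$.

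Label the intervals of $\mathcal{K}_i$ by $0,\ldots,N_i-1$.
For $x\in\varGamma$ let $a_i(x)$ be the label of the one that contains
$f^{n_{i-1}}(x)$, and define
$$\pi(x):=\sum_{i=1}^\infty\frac{a_i(x)}{N_1\cdots N_i}.$$
Since $f^{k_i}(K)=I$ for all $K\in\mathcal{K}_i$, every finite sequence of
labels is followed by some point of $I$. By compactness, so is every
infinite sequence. Every number in $[0,1]$ has an expansion of the above
form, so $\pi(\varGamma)=[0,1]$.

Let $x,y\in\varGamma$ with $\pi(x)\ne\pi(y)$, and let $i$ be the first
index with $a_i(x)\ne a_i(y)$.
For each $j<i$ the points $f^{n_{j-1}}(x)$ and $f^{n_{j-1}}(y)$ lie in the
same interval of $\mathcal{K}_j$, on which $|(f^{k_j})'|^s\le N_j/2$.
By the mean value theorem,
$$g_i^s\le|f^{n_{i-1}}(x)-f^{n_{i-1}}(y)|^s
\le2^{1-i}N_1\cdots N_{i-1}|x-y|^s .$$
Consequently
$$|\pi(x)-\pi(y)|\le\frac1{N_1\cdots N_{i-1}}
\le2^{1-i}g_i^{-s}|x-y|^s\le c\,|x-y|^s,$$
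where $c:=\sup_i2^{1-i}g_i^{-s}$ is finite by \eqref{slow}.
If countably many sets $U_m\subset\varGamma$ cover $\varGamma$, then their
images cover $[0,1]$, and so $\sum_m(\operatorname{diam}U_m)^s\ge1/c$.
Therefore $\dim_HB_\varphi(\alpha)\ge\dim_H\varGamma\ge s$. \qed

\vspace{0.2cm}

\noindent{\bf Remark.}
Sections 2 and 5 do not use the return time function. The lower estimate in
Theorem \ref{main} thus holds for every topologically mixing $C^1$ map,
with no condition on its critical points.

\end{document}
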